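\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Probabilistic analysis of the configuration LP on random bin packing instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact solvers for bin packing rely on the Gilmore--Gomory linear program, whose value, rounded up, is nearly always the optimum in experiments. Worst-case theory cannot explain this: the additive gap of this relaxation was recently shown to be unbounded. We prove that the observed behavior is the typical one. Let $n$ item sizes be independent and uniform on $[a,b]$. For every interval with $b\le 1/2$, every interval $[0,u]$ with $u<1$, and a further two-parameter family of intervals, the optimum equals the rounded-up LP value with high probability. Moreover, an optimal packing can be found in polynomial time. The main ingredient is a partition theorem for random numbers: they can be split into $k$-tuples that all respect a common capacity as soon as the total slack is $1/\log^2 n$, even after an adversary adds $n^{1-\Omega(1)}$ numbers. The interval $[0,1]$ is not covered and remains open.
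\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n\in(0,1]$ be item sizes, and call a nonzero vector $C\in\mathbb Z_+^n$ a \emph{configuration} if $\sum_i C_ix_i\le 1$. Bin packing is the integer program
\begin{equation}\label{eq:IP}
\OPT:=\min\Big\{\sum_C y_C \;:\; \sum_C C_i\,y_C=1\ \ \forall i\in[n],\quad y_C\in\mathbb Z_+\Big\}.
\end{equation}
We write $\LP$ for the value of its linear relaxation and $\vol$ for the total size $\sum_i x_i$.

This relaxation, due to Gilmore and Gomory~\cite{GG}, is the classical example of column generation and the standard bound in Branch-and-Price codes. An instance has the \emph{integer round-up property} if $\OPT=\lceil\LP\rceil$. The property can fail~\cite{Marcotte}. However, randomly generated test instances almost never violate it, and benchmarks that do have to be constructed on purpose~\cite{DIM,daSilva}.

Worst-case results do not account for this. The gap $\OPT-\LP$ is $O(\log^2 n)$ by Karmarkar and Karp~\cite{KK}, and $O(\log n)$ by Hoberg and Rothvoss~\cite{HR}. The conjecture $\OPT\le\lceil \LP\rceil+1$ of Scheithauer and Terno~\cite{ST} was disproved in 2026. The gap is unbounded, and every constant additive error is NP-hard to achieve~\cite{OpenAI}. Doron-Arad~\cite{DA} obtains a gap of $\Omega(\log^*\OPT)$ with only three items per bin.

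Existing average-case results are too coarse to account for it. For sizes uniform on $[a,b]$, the limit of $\OPT/n$ was studied by Karmarkar~\cite{Karmarkar}, Lueker~\cite{Lueker}, and Rhee and Talagrand~\cite{RT}. The sharpest results that we know for continuous distributions concern $[0,u]$. First Fit Decreasing uses $\vol+O(1)$ bins in expectation when $u\le1/2$~\cite{BJLMM,FK}, and an optimal packing does so for all $u<1$ (see~\cite{CGJ}). An additive constant does not determine the optimum. For an interval such as $[1/4,1/2]$, the range of 3-Partition, we know of no additive guarantee better than the worst-case one.

Two questions therefore remain. Does a random instance have the round-up property, and can it be solved exactly in polynomial time? We answer both in the following \textbf{random-input model}:
\begin{enumerate}
\item The sizes are independent and uniform on a fixed interval $[a,b]$, where $0\le a<b$.
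\item The interval satisfies at least one of these conditions:
\[
\text{(i) } b\le\tfrac12;\qquad
\text{(ii) } a+b<1 \text{ and } b-a<\tfrac13;\qquad
\text{(iii) } 2a+b<1 \text{ and } b-a>\tfrac13 .
\]
\end{enumerate}
The model includes $[1/4,1/2]$ and every $[0,u]$ with $u<1$. It also includes $[2/15,2/3]$, the continuous version of Falkenauer's uniform benchmark~\cite{Falkenauer}. Throughout, w.h.p.\ means with probability $1-o(1)$ as $n\to\infty$.

\begin{thm}\label{thm:main}
In the random-input model, w.h.p.\ $\OPT=\lceil\LP\rceil$, and a randomized polynomial-time algorithm finds a packing into this many bins.
\end{thm}

In particular, Branch-and-Price with this algorithm as its primal heuristic stops at the root. Theorem~\ref{thm:main} is obtained from two results. One reduces bin packing to partitioning into tuples of a fixed size, and the other solves the partitioning problem.

\begin{lemma}\label{lem:reduction}
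Theorem~\ref{thm:part}, the formal version of the next statement, implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{thm}[informal]\label{thm:informal}
Fix $k\ge3$. Take about $n$ independent uniform points of $[-1,1]$, and let an adversary add $n^{1-\Omega(1)}$ more. W.h.p., if the number of points is divisible by $k$ and their sum is at most $-1/\log^2n$, then they can be split in polynomial time into $k$-tuples with nonpositive sums.
\end{thm}

Our starting point is the analysis of two-stage integer programs by Dey, Molinaro and Xu~\cite{DMX}, which builds on Dyer and Frieze~\cite{DF}. Their key idea is that a gap can be small although the number of constraints grows. Once a dual solution is fixed, the gap becomes a sum of one term per block, and each block repairs its own slack with a small reserve of random columns. We treat every bin as a block. For the dual solution that prices each item at its size, the term of a bin is its unused capacity. The work lies in making the sum of $\Theta(n)$ such terms $o(1)$ when all blocks draw on the same items.

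Section~\ref{sec:prelim} collects the tools and states the partition theorem. Lemma~\ref{lem:reduction} is proved in Section~\ref{sec:bins}, and the partition theorem in Section~\ref{sec:part}.

\section{Dual Bounds, Reserves and Balanced Partitions}\label{sec:prelim}

Constants may depend on $a$ and $b$, which are known to the algorithm, and arithmetic on reals is exact. We put $\e:=1/\log n$. The \emph{waste} of a bin is one minus its load. Thinning a Poisson process at random splits it into independent Poisson processes, and this is how the algorithm sets items aside.

\paragraph{Dual bounds.} Clearly $\LP\ge\vol$. Our second bound is an LP version of the cardinality bounds used in scheduling~\cite{DM}. For a given integer $j\ge1$, let $S(r)$ be the total size of the $(j+1)r$ smallest items, and let $\tau_r$ be the largest of these sizes. The function $S$ is convex and $S(0)=0$.

\begin{lemma}\label{lem:card}
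If $S(r)>r$ and $\tau_r\le 1/j$, then $n-j\cdot\LP<r$.
\end{lemma}
\begin{proof}
Let $\tau=\tau_r$ and $\Delta=(j+1)\tau-1$, which is positive because $S(r)>r$. A configuration $C$ with $i$ items satisfies $\sum_\ell C_\ell(\tau-x_\ell)^+\ge\Delta(i-j)$. This is trivial for $i\le j$. For $i>j$ the left side is at least $i\tau-1$, and $i\tau-1-\Delta(i-j)=(i-j-1)(1-j\tau)\ge0$. Summing against an optimal LP solution gives
\[
\Delta(n-j\cdot\LP)\le\sum_\ell(\tau-x_\ell)^+=(j+1)r\tau-S(r)<\Delta r. \qedhere
\]
\end{proof}

\paragraph{Reserves.} The next lemma is our way of repairing slack.

\begin{lemma}\label{lem:reserve}
For all $\beta>0$ and $i_0\ge2$ there is $c>0$ with the following property. Let $Q$ be a finite subset of an interval $J$ that meets every open subinterval of length $\delta$. Consider $m\le c|J|/\delta$ \emph{requests} $(i,z)$, where $2\le i\le i_0$ and $z/i$ has distance at least $\beta|J|$ from $\R\setminus J$. Then a greedy algorithm serves them with disjoint subsets of $Q$, giving the request $(i,z)$ exactly $i$ points whose sum lies in $[z-2\delta,z]$.
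\end{lemma}
\begin{proof}
At most $i_0m$ points are ever used. To serve $(i,z)$, first take $i-2$ unused points within $\beta|J|/i$ of $z/i$. They exist if $c$ is small. The remaining target $z'$ satisfies $|z'/2-z/i|\le\beta|J|/2$.

For each integer $1\le p\le\beta|J|/(2\delta)-1$, consider the two intervals $z'/2+((p-1)\delta,p\delta)$ and $z'/2-(p\delta,(p+1)\delta)$. All these intervals are disjoint, lie in $J$ and meet $Q$. If $c$ is small, then for some $p$ neither interval contains a used point. Take one point from each.
\end{proof}

A \emph{reserve for $m$ requests} on $J$, where $1\le m\le n$, is a uniform Poisson process on $J$ of expected size $m\log^5n$. With probability $1-n^{-\omega(1)}$ it has at most $m\log^6n$ points and meets every subinterval of length $\delta=|J|/(m\log^3n)$. It then serves any $m$ requests as above, with total shortfall at most $2|J|/\log^3n$.

\paragraph{Balanced measures.} A finite measure $\mu$ on $\R$ is \emph{$k$-balanced} if some measure on $\{u\in\R^k:\sum_iu_i=0\}$ has all its marginals equal to $\mu/k$. This is also called complete mixability. By symmetrization, it suffices that the marginals sum to $\mu$. Sums and mixtures of $k$-balanced measures are $k$-balanced. We identify measures with their densities and use three known facts.
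\begin{enumerate}
\item[(B1)] (Wang and Wang~\cite{WW11}.) A monotone density on $[-\alpha,\alpha']$ with mean zero is $k$-balanced if $\max(\alpha,\alpha')\le(k-1)\min(\alpha,\alpha')$.
\item[(B2)] (See~\cite{WW16}.) Suppose that the midpoints of three intervals sum to zero and their lengths satisfy the triangle inequality. Then the sum of their uniform probability measures is $3$-balanced.
\item[(B3)] A $3$-balanced measure that is symmetric about $0$ is $k$-balanced for every $k\ge2$.
\end{enumerate}
For (B2), take $v_1,v_2,v_3\in\R^3$ with sum zero whose norms are the half-lengths. If $\theta$ is uniform on the unit sphere, then $\langle v_i,\theta\rangle$ is uniform on $[-\|v_i\|,\|v_i\|]$. For (B3), concatenate triples and pairs $(u,-u)$.

\paragraph{The partition theorem.} We can now state Theorem~\ref{thm:informal} precisely.

\begin{thm}\label{thm:part}
Fix $k\ge3$, $\kappa>0$ and a step function $h$ on $[-\frac32,\frac32]$ such that $h-\sigma\one_{[-1,1]}$ is a $k$-balanced measure for some $\sigma>0$. Let $P$ be a Poisson process on $[-\frac32,\frac32]$ with intensity $nh_n$. Assume that the $h_n$ are uniformly bounded, are uniformly bounded away from zero on $[-0.9,0.9]$, and satisfy $\|h_n-h\|_1=O(n^{-\kappa})$.

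Then w.h.p.\ the following holds for every multiset $E$ of $O(n^{1-\kappa})$ points of $[-\frac32,\frac32]$. If $k$ divides $|P|+|E|$ and the sum of $P\cup E$ is at most $-1/\log^2n$, then a polynomial-time algorithm splits $P\cup E$ into $k$-tuples with nonpositive sums.
\end{thm}

The probability is over $P$ and the coins of the algorithm, and $E$ may depend on both. To apply the theorem \emph{on the window $[c-s,c+s]$} means to apply it to the numbers $(x-c)/s$. This yields $k$-tuples of total size at most $kc$. Unless stated otherwise, $h$ is a multiple of $\one_{[-1,1]}$.

\section{Number of Bins in an Optimal Packing}\label{sec:bins}

This section proves Lemma~\ref{lem:reduction}. The argument has three parts.
\begin{enumerate}
\item We choose a dual bound suited to $[a,b]$. It charges for volume, for the number of items per bin, or for the waste of bins with two items.
\item W.h.p.\ the relevant volumes are not within $O(\e)$ of an integer. Rounding up therefore leaves slack of order $\e$.
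\item We divide the items into classes according to how many items their bin will hold. Each class receives part of the slack and is packed by Theorem~\ref{thm:part}.
\end{enumerate}

Write the instance as $I=P\cup E$. Here $P$ consists of the first $\mathrm{Poisson}(n-n^{0.6})$ items, so it is a Poisson process, and w.h.p.\ $|E|=\Theta(n^{0.6})$. Two of our lemmas hold in a more general \emph{robust setting}. There, $P$ is any uniform Poisson process on $[a,b]$ of expected size $\Theta(n)$. The set $E$ is an arbitrary collection of $O(n^{1-\kappa})$ items of $[a,b]$, for a fixed $0<\kappa\le1/3$.

Let $\bar x=(a+b)/2<1/2$, and define
\[
N_0:=\lceil\vol+3\e\rceil,\qquad j:=\lfloor |I|/N_0\rfloor,\qquad c_1:=\frac1{j+1},\qquad c_2:=\frac1j .
\]
W.h.p.\ $j\ge2$ and $c_1\le\bar x\le c_2$. At most two values of $j$ satisfy this, and we argue for each separately. Put
\[
d:=c_2-c_1,\qquad s_1:=c_1-a,\qquad s_2:=b-c_2,\qquad t_1:=c_1+s_1,\qquad t_2:=c_2-s_2 .
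\]
Then $|s_1-s_2|\le d$, with equality exactly when $\bar x\in\{c_1,c_2\}$. Also $s_1+s_2=b-a-d$. The comparison of $b-a$ with $2d$ that drives our cases goes back to Lueker~\cite{Lueker}.

A sum of independent uniform variables on a fixed interval has a bounded unimodal density. Hence it is within $O(\e)$ of a given $\Omega(1)$-separated set with probability $O(\e)$. We refer to this as \emph{anticoncentration}.

\begin{claim}\label{cl:anti}
In the random-input model, w.h.p.\ $N_0=\lceil\vol\rceil$. If $s_1>0$, then w.h.p.\ no $r$ with $\tau_r\ge c_1+s_1/2$ has $S(r)\in[r-\e,r]$.
\end{claim}
\begin{proof}
The first part is anticoncentration of $\vol$. For the second, condition on which items are smaller than $c_1$ and on the sizes of all other items. For the values of $r$ in question, $S(r)-r$ is the total size of the small items plus a constant depending on $r$. Consecutive constants differ by at least $(j+1)s_1/2$, so anticoncentration applies.
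\end{proof}

Classes that have room to spare are easy to pack.

\begin{claim}\label{cl:slack}
Let $a\le t<b$ with $(t+b)/2<1/j$, and let $\eta=n^{-0.1}$. Let $B$ consist of $P\cap[t+\eta,b]$ and any $O(n^{0.9})$ items of $[t-\eta,b]$. W.h.p.\ we can pack $B$ into $\lceil|B|/j\rceil$ bins.
\end{claim}
\begin{proof}
If $j=2$, pair the $i$th smallest item with the $i$th largest. All loads are at most $t+b+o(1)<1$.

If $j\ge3$, add fewer than $j$ dummy items to make $|B|$ divisible by $j$. Apply Theorem~\ref{thm:part} on the window $[t,b]$ shifted to the right by $n^{-0.05}$. The shifted points sum to $-\Theta(n^{0.95})$, and the center of the window is below $1/j$.
\end{proof}

\subsection{Splitting the Items into Two Classes}

We will send an item to a bin with $j+1$ items when it is smaller than a random threshold. The following claim, proved in Appendix~\ref{app:threshold}, supplies this threshold.

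\begin{claim}\label{cl:Z}
Suppose that $s_1+s_2\ge d$ and $|s_1-s_2|<d$. There is a random variable $Z$ with finitely many values in $[a,b]\cap[c_2-\frac32s_2,\,c_1+\frac32s_1]$ such that $\E(Z-c_1)^2=s_1^2$ and $\E(Z-c_2)^2=s_2^2$. It has atoms at $t_1$ and $t_2$, and it is constant if $s_1+s_2=d$.
\end{claim}

\begin{lemma}\label{lem:split}
In the robust setting, let $j\ge3$, $s_1+s_2\ge d$ and $|s_1-s_2|<d$. Let $N$ be an integer with $N_0\le N\le N_0+O(n^{1-\kappa})$, and let $r=|I|-jN$. If $s_1+s_2=d$, assume also that $S(r)\le r-\e$. Then w.h.p.\ we can pack $I$ into $N$ bins.
\end{lemma}
\begin{proof}
On $[a,b]$, define $h_A(x)=\Pr(Z>x)$ and $h_B=1-h_A$. Since
\[
\int_a^b(x-c_1)h_A(x)\,dx=\tfrac12\big(\E(Z-c_1)^2-s_1^2\big)=0,
\]
the density $h_A$ has mean $c_1$. The function $h_A-\Pr(Z=t_1)\one_{[a,t_1]}$ is nonincreasing, has mean $c_1$, and vanishes beyond $c_1+\frac32s_1$. By (B1), $h_A$ meets the hypothesis of Theorem~\ref{thm:part} on the window $[a,t_1]$ with $k=j+1$. In the same way, $h_B$ meets it on $[t_2,b]$ with $k=j$.

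Put each point $x\in P$ in class $A$ with probability $h_A(x)$, and in class $B$ otherwise. Put an item of $E$ in $A$ if and only if it is at most $t_1$. The two classes have means $c_1$ and $c_2$, so Chernoff bounds give
\begin{equation}\label{eq:nominal}
|A|=(j+1)r+O(n^{1-\kappa}),\qquad \vol(A)=r+O(n^{1-\kappa}).
\end{equation}

We correct these errors using items within $\eta=n^{-\kappa/3}$ of $t_1$. If $s_1+s_2=d$, declare all such items \emph{free}. Otherwise declare each of them free with probability $1/2$. Each class contains $\Theta(\eta n)$ free items. By \eqref{eq:nominal}, we can therefore reassign free items so that $|A|=(j+1)r$. Consider the two extreme ways of doing so.
\begin{itemize}
\item \emph{$A$ receives the largest free items.} Initially a constant fraction of the free items left of $t_1$ are in $A$, and a constant fraction of those right of $t_1$ are in $B$. So $\vol(A)$ grows by $\Omega(\eta^2n)$, which dominates the errors in \eqref{eq:nominal}. Hence $\vol(A)>r$.
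\item \emph{$A$ receives the smallest free items.} If $s_1+s_2=d$, then $\vol(A)=S(r)\le r-\e$. Otherwise $t_2<t_1$, so both classes initially have positive density just left of $t_1$. Then $\vol(A)$ drops by $\Omega(\eta^2n)$, and again $\vol(A)\le r-\e$.
\end{itemize}
Move from the second assignment toward the first by exchanging free items that are adjacent in size. Each exchange changes $\vol(A)$ by $O(\log^2n/n)$. Hence some assignment has $r-2\e\le\vol(A)\le r-\e$. For this assignment $|B|=j(N-r)$ and $\vol(B)\le N-r-\e$.

The points of $P$ that are not free form a Poisson process in each class. We apply Theorem~\ref{thm:part} to both classes with exponent $\kappa/3$, treating the free items and $E$ as the added points. It packs $A$ into $r$ bins and $B$ into $N-r$ bins.
\end{proof}

\begin{lemma}\label{lem:wide}
In the robust setting, if $j\ge3$ and $b-a>2d$, then w.h.p.\ we can pack $I$ into $N_0$ bins.
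\end{lemma}
\begin{proof}
Here $s_1+s_2>d$, so $s_1,s_2>0$ and both $c_1$ and $c_2$ are interior to $[a,b]$. If $|s_1-s_2|<d$, use Lemma~\ref{lem:split}. Otherwise $\bar x\in\{c_1,c_2\}$. Let $r=|I|-jN_0\in[0,N_0)$. We want $r$ bins with $j+1$ items and $N_0-r$ bins with $j$ items.

If $\bar x=c_2$, then $r=O(n^{1-\kappa})$. Set aside a reserve on $[a,b]$ for $O(n^{1-\kappa})$ requests. Use it to serve $r$ requests $(j+1,1)$, which wastes $O(\log^{-3}n)$ in total. There remain $j(N_0-r)$ items, of total size at most $N_0-r-2\e$. Theorem~\ref{thm:part} packs them on the window $[a,b]$.

If $\bar x=c_1$, argue in the same way with $N_0-r$ requests $(j,1)$ and with $k=j+1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduction} When Pairs Are Not Tight}

Assume here that $\bar x<1/3$ or $b-a\le1/3$. The remaining intervals are treated in Section~\ref{sec:pairs}. If $j=2$, then $\bar x\ge1/3$, and the conditions of the model give $s_1+s_2<d$ or $s_2\le0$. So $j\ge3$ whenever Lemma~\ref{lem:split} or Lemma~\ref{lem:wide} is invoked below.

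\paragraph{Case 1: $s_1\le0$.} Every configuration has at most $j$ items, so $\LP\ge n/j$. If $\bar x<c_2$, Claim~\ref{cl:slack} with $t=a$ packs the instance into $\lceil n/j\rceil$ bins. If $\bar x=c_2$, then $j\ge3$ and $\vol+3\e\le N_0\le n/j$. Add fewer than $j$ dummy items of size $c_2$ and apply Theorem~\ref{thm:part} on $[a,b]$.

\paragraph{Case 2: $s_1>0$ and $s_1+s_2\le d$.} Let $r^*$ be the largest $r$ with $(j+1)r\le n$ and $S(r)\le r$. Uniformly in $r$, w.h.p.
\[
S(r)-r=\frac{n}{2(b-a)}\big((\tau_r-c_1)^2-s_1^2\big)+O(n^{0.6}).
\]
Hence $\tau_{r^*}=t_1+O(n^{-0.4})$, and Claim~\ref{cl:anti} gives $S(r^*)\le r^*-\e$. Put
\[
N:=\max\{N_0,\lceil (n-r^*)/j\rceil\}.
\]

We first show that $\lceil\LP\rceil\ge N$. By Claim~\ref{cl:anti}, $\lceil\LP\rceil\ge N_0$. Suppose that $(j+1)(r^*+1)\le n$. We have $\tau_{r^*+1}\le c_2$, because either $t_1<c_2$ or $b=c_2$. So Lemma~\ref{lem:card} gives $n-j\lceil\LP\rceil\le r^*$. Otherwise $r^*=\lfloor n/(j+1)\rfloor$, and $(j+1)N_0>n$ gives $n-jN_0\le r^*$. In both cases $\lceil\LP\rceil\ge N$.

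Now we pack. Suppose first that $s_1+s_2<d$ or $s_2\le0$. The $(j+1)r^*$ smallest items consist of $P\cap[a,t_1-n^{-0.1}]$ and $O(n^{0.9})$ others. Theorem~\ref{thm:part} on $[a,t_1]$ packs them into $r^*$ bins. The remaining items are packed $j$ to a bin. This is trivial if $b\le c_2$, and otherwise follows from Claim~\ref{cl:slack} because $(t_1+b)/2<c_2$. We have used $\lceil(n-r^*)/j\rceil\le N$ bins.

Suppose next that $s_1+s_2=d$ and $s_2>0$. Then $[a,t_1]$ and $[t_1,b]$ have midpoints $c_1$ and $c_2$, so $(n-r^*)/j=\vol+O(n^{0.6})$. Thus $N=N_0+O(n^{0.6})$, and $r=n-jN$ lies between $r^*-O(n^{0.6})$ and $r^*$. Convexity of $S$ and Claim~\ref{cl:anti} give $S(r)\le r-\e$. Lemma~\ref{lem:split} now applies.

\paragraph{Case 3: $s_1+s_2>d$.} Lemma~\ref{lem:wide} and Claim~\ref{cl:anti} give a packing into $\lceil\vol\rceil\le\lceil\LP\rceil$ bins.

\subsection{Proof of Lemma \ref{lem:reduction} When Pairs Are Tight}\label{sec:pairs}

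Now let $\bar x\ge1/3$ and $b-a>1/3$. Then $b>1/2$ and $2a+b<1$. With $v:=1-b$ we have $2a<v<1/2$ and $a+v<2/3$. Bins with two items cannot be filled as accurately as the others, so we must match the waste that the LP pays for them.

This subsection also uses Lemma~\ref{lem:almost} below. Let $\kappa_0\le0.05$ be its exponent for $k=3$ and $\kappa=1$. Let $\lambda$ be the intensity of $P$, and put $\rho=n^{-\kappa_0/2}$. Set aside each point of $P\cap[a,v]$ with probability $\rho$, and call the resulting set $R$.

\paragraph{Choosing the pairs.} Define $p_0$ and $p$ by
\[
(1-p_0)\int_v^b(x-\tfrac13)\,dx=\int_a^v(\tfrac13-x)\,dx,\qquad 1-p=(1-\rho)(1-p_0).
\]
Both integrals are positive, and $\bar x\ge1/3$ gives $0\le p_0<1$. The density
\[
h=(1-\rho)\one_{[a,v]}+(1-p)\one_{[v,b]}
\]
is nonincreasing and has mean $1/3$. Since $2a+b<1$, fact (B1) shows that $h$ is $3$-balanced after centering at $1/3$. We will pair off a fraction $p$ of the items in $[v,b]$.

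Cut $[v,1/2]$ into $\lceil n^{0.9}\rceil$ cells of equal length $\ell$. A cell $J$ together with its mirror image $1-J$ is a \emph{block}. For $x\in J$ and $y\in1-J$, the \emph{cyclic waste} of the pair is $(1-x-y)\bmod\ell$. Given $\theta\ge0$, choose in each block a matching between $P\cap J$ and $P\cap(1-J)$ that maximizes $\sum(\theta-\text{cyclic waste})$.

For fixed $\theta$, the set of matched points is almost surely unique. This has two consequences. First, the rule is invariant under the rotations $(x,y)\mapsto(x+z,y-z)$ modulo $\ell$. So the unmatched points have a constant intensity $\lambda(1-p(\theta))$ on $[v,b]$. Second, $p(\theta)$ is continuous, by dominated convergence.

Clearly $p(0)=0$. Moreover $p(\log n/n)\to1$. To see this, cut $J$ cyclically into pieces of length about $\sqrt{\log n}/n$. Match the points $x$ of each piece to points $y$ for which $1-y$ lies in the next piece. In expectation this matches a $1-o(1)$ fraction of the points, each pair with cyclic waste $o(\theta)$. An optimal matching has at least as much profit, and it earns at most $\theta$ per pair.

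Fix $\theta\le\log n/n$ with $p(\theta)=p$. Let $\Pi$ be the number of chosen pairs and $W$ their total cyclic waste. The algorithm does not need $\theta$. It tries every value of $\Pi$, using a matching of minimum cyclic waste with that many pairs, and keeps the best packing found.

The blocks are independent, so w.h.p.\ $\Pi=\lambda(b-v)p/2+O(n^{0.6})$. By the definition of $p_0$, w.h.p.\ $3\,\vol-n=\lambda(b-v)p_0/2+O(n^{0.6})$. Since $p-p_0\le\rho$,
\begin{equation}\label{eq:Pi}
\Pi\le 3\,\vol-n+O(\rho n).
\end{equation}

\paragraph{The dual bound.} By duality for bipartite matching, there are numbers $z_i\ge0$ with sum $\theta\Pi-W$ such that $z_i+z_{i'}\ge\theta-\text{cyclic waste}$ for each possible pair in a block. Call an item \emph{exceptional} if it lies in $E$, or within $\theta$ of an endpoint of a cell or of a mirrored cell. W.h.p.\ there are $O(n^{0.9}\log n)$ such items. Add $\theta$ to $z_i$ for each of them.

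Consider a configuration with two items and waste less than $\theta$. Either it contains an exceptional item, or it is a pair in one block whose waste equals its cyclic waste. A configuration with one item has waste at least $v\ge2\theta$. Hence every configuration $C$, with $|C|$ items, satisfies
\[
\text{waste}(C)\ge\theta(3-|C|)-\sum_iC_iz_i .
\]
Sum this against an optimal LP solution, and use $\LP\ge\vol$ and \eqref{eq:Pi}:
\begin{equation}\label{eq:lower}
\LP-\vol\ \ge\ \theta(3\,\LP-n)-\theta\Pi+W-o(\e)\ \ge\ W-o(\e).
\end{equation}

\paragraph{The packing.} Every chosen pair has cyclic waste at most $\theta$. So a chosen pair with $x+y>1$ consists of exceptional items. We break up such pairs and put each other pair in a bin, wasting at most $W$.

The unmatched points of $P\setminus R$ have intensity $\lambda h$ and are independent across blocks, where $[a,v]$ is cut into intervals of length about $n^{-0.9}$. By Lemma~\ref{lem:almost}, we can pack all but $n^{1-\kappa_0}$ of them in triples, wasting $O(n^{-0.1})$ in total. Outside $R$, only $O(n^{1-\kappa_0})$ items are now unpacked.

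Because $v>2a$, the intervals $(ia,iv)$ with $i\ge2$ cover $(2a,\infty)$. By compactness, for each $x\in[a,b]$ there is a bounded $i\ge2$ such that $(1-x)/i$ lies in $[a,v]$ at distance $\Omega(1)$ from its ends. Take from $R$ a reserve for $O(n^{1-\kappa_0})$ requests, and complete each unpacked item $x$ to a bin by the request $(i,1-x)$. This wastes $O(\log^{-3}n)$.

What remains is a Poisson process on $[a,v]$ of expected size $\Theta(\rho n)$, together with $O(n^{1-\kappa_0}\log^6n)$ unused reserve points. This is the robust setting, with $\rho n$ in place of $n$ and $\kappa=\kappa_0/4$. Its parameter $j$ is at least $3$, since $(a+v)/2<1/3$. Also
\[
v-a>\frac{a+v}{3}\ge\frac{2}{3(j+1)}\ge\frac{2}{j(j+1)} .
\]
So Lemma~\ref{lem:wide} packs the remainder, and altogether we use at most $\lceil\vol+W+O(\e)\rceil$ bins.

Finally, $W$ depends only on $P$. Given $P$, anticoncentration of the total size of $E$ shows that w.h.p.\ $\vol+W$ is not within $O(\e)$ of an integer. By \eqref{eq:lower}, our packing uses at most $\lceil\LP\rceil$ bins. This proves Lemma~\ref{lem:reduction}. \qed

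\section{Partitioning Random Points into Tuples}\label{sec:part}

It remains to prove Theorem~\ref{thm:part}. We state three lemmas, deduce the theorem from them, and then prove the lemmas in turn.

\subsection{Main Steps of Theorem \ref{thm:part}}

The first lemma says that the uniform density stays balanced under arbitrary small additions.

\begin{lemma}\label{lem:stable}
For each $k\ge3$ there is $\zeta\in(0,1)$ with the following property. If $\nu$ is a measure on $[-\frac32,\frac32]$ of mass at most $\zeta$ and $\int u\,d\nu=0$, then $\one_{[-1,1]}+\nu$ is $k$-balanced.
\end{lemma}

The second lemma covers almost all points with very accurate tuples.

\begin{lemma}\label{lem:almost}
For all $k\ge3$ and $\kappa>0$ there is $\kappa_0>0$ with the following property. Let $h$ be a $k$-balanced density on a fixed bounded interval, with total variation $O(1)$. Divide the interval into $O(n^{0.9})$ blocks, each of measure $O(n^{-0.9})$. Let $P$ be a point process such that
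\begin{itemize}
\item $P$ is contained in a Poisson process of intensity $O(n)$;
\item the restrictions of $P$ to the blocks are independent;
\item $P$ has intensity $nh'$, where $\|h'-h\|_1=O(n^{-\kappa})$.
\end{itemize}
Then w.h.p.\ a randomized polynomial-time algorithm finds disjoint $k$-tuples with sums in $[-n^{-1.1},0]$ that cover all but $n^{1-\kappa_0}$ points.
\end{lemma}

The third lemma covers all points, but needs much more slack.

\begin{lemma}\label{lem:final}
Let $k\ge3$ and $\sqrt n\le M\le n$. Let $Y$ consist of a Poisson process of intensity $M$ on $[-1,1]$ and at most $M/\log n$ arbitrary points of $[-1,1]$. W.h.p., if $k$ divides $|Y|$ and the sum of $Y$ is at most $-\log^4n$, then $Y$ can be split in polynomial time into $k$-tuples with nonpositive sums.
\end{lemma}

\paragraph{Proof strategy.} The slack required by Lemma~\ref{lem:final} is proportional to the width of the interval that contains the points. So we first apply Lemma~\ref{lem:almost}, and then exchange the uncovered points for points ever closer to $0$. When all remaining points lie in an interval of width $O(\log^{-7}n)$, the slack $1/\log^2n$ is more than enough.

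\paragraph{Comparison to \cite{DMX}.} There, each block has its own columns, repairs its slack with $\Theta(\log n)$ of them, and ignores the columns it does not need. Here a block may hold only three items, and every item must be packed. In particular, the unused part of a reserve is itself a new set of items to pack. We therefore use a sequence of reserves, each of which absorbs what is left of the previous one. Confining the leftover to smaller and smaller sets is the idea of iterative absorption from design theory; see~\cite{BKLO}.

\begin{proof}[Proof of Theorem \ref{thm:part}]
Let $\kappa_0$ be given by Lemma~\ref{lem:almost}, and let $\kappa_1=\min\{\kappa,\kappa_0,1\}/2$. Define
\[
w_\ell=\tfrac32\big(\tfrac35\big)^\ell,\qquad m_\ell=n^{1-\kappa_1}(\log n)^{6\ell}.
\]
Let $T$ be the first index with $w_T\le\log^{-7}n$. Then $T=O(\log\log n)$ and $m_T=n^{1-\kappa_1+o(1)}$.

By thinning $P$, set aside for $\ell=1,\dots,T$ a reserve $Q_\ell$ on $[-w_\ell,w_\ell]$ for $m_{\ell-1}$ requests. Also set aside a uniform Poisson process $Q$ on $[-w_T,w_T]$ of expected size $2m_T\log n$. Write their total intensity as $ng$. The function $g$ is even, nonincreasing in $|u|$ and supported on $[-0.9,0.9]$. Its maximum $g_0$ is $o(1)$, so the thinning is possible.

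\emph{Step 1: almost all points.} We have
\[
h-g=\big(h-\sigma\one_{[-1,1]}\big)+\Big((\sigma-g_0)\one_{[-1,1]}+\big(g_0\one_{[-1,1]}-g\big)\Big).
\]
The first term is $k$-balanced by assumption, and the second by Lemma~\ref{lem:stable}. So Lemma~\ref{lem:almost} applies to the rest of $P$. The points it leaves uncovered, together with $E$, form a set $L_0\subset[-w_0,w_0]$ of size at most $m_0$.

\emph{Step 2: narrowing.} Suppose that $L_{\ell-1}\subset[-w_{\ell-1},w_{\ell-1}]$ has at most $m_{\ell-1}$ points. Complete each $u\in L_{\ell-1}$ to a $k$-tuple by the request $(k-1,-u)$ to $Q_\ell$. This request is allowed, because $|u|/(k-1)\le\frac56w_\ell$. Let $L_\ell$ be the unused part of $Q_\ell$. It lies in $[-w_\ell,w_\ell]$ and has at most $m_\ell$ points.

\emph{Step 3: the last points.} All tuples formed so far have nonpositive sums. Their total is at least
\[
-O(n^{-0.1})-\sum_\ell 4w_\ell/\log^3n=-O(\log^{-3}n).
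\]
Hence the remaining set $L_T\cup Q$ has sum at most $-1/(2\log^2n)$, and its size is divisible by $k$. After division by $w_T$ it satisfies the assumptions of Lemma~\ref{lem:final} with $M=m_T\log n$, which completes the partition. None of the random events that we used depends on $E$.
\end{proof}

\subsection{Stability of the Uniform Density (Proof of Lemma \ref{lem:stable})}

The idea is to extract from $\one_{[-1,1]}$ a strictly decreasing density. Such a density stays monotone under small smooth changes, so (B1) continues to apply to it.

Let $w\in[0.8,0.9]$ and $y=(1-w)/2$. The intervals $[w,1]$, $[-w,-y]$, $[-w,-y]$ satisfy the assumptions of (B2). So $\one_{[w,1]}+\mu\one_{[-w,-y]}$ is $3$-balanced, where $\mu=4(1-w)/(3w-1)\le4/7$. Add its mirror image, and then $\mu\one_{[-y,y]}$ and $(\frac45-\mu)\one_{[-w,w]}$. By (B3), it follows that
\begin{equation}\label{eq:dip}
\one_{[-1,1]}-\tfrac15\one_{[-w,w]}\quad\text{is $k$-balanced.}
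\end{equation}

Let $D(u)=1-\alpha u$ on $[-0.8,0.9]$ and $D=0$ elsewhere, where $\alpha\approx0.205$ is chosen so that $D$ has mean zero. Let $\bar D(u)=D(-u)$. The function $D+\bar D$ equals $2$ on $[-0.8,0.8]$ and is nonincreasing in $|u|$. So it is twice a mixture of the functions $\one_{[-w,w]}$ with $w\in[0.8,0.9]$. By \eqref{eq:dip}, $\one_{[-1,1]}-(D+\bar D)/10$ is $k$-balanced.

Let $\varphi$ be the triangular probability density on $[-0.05,0.05]$. It is a mixture of centered uniform densities, so it is $(k-1)$-balanced. Therefore a unit atom at $u$ plus $(k-1)\varphi(\,\cdot+u/(k-1))$ is $k$-balanced. Integrating over $\nu$ shows that $\nu+F$ is $k$-balanced, where
\[
F(z)=(k-1)\int\varphi\Big(z+\frac{u}{k-1}\Big)\,d\nu(u).
\]
The function $F$ is supported on $[-0.8,0.8]$ and has mean zero. Its maximum and its Lipschitz constant are $O(\zeta)$. For small $\zeta$, the function $D/10-F$ is thus positive and decreasing on $[-0.8,0.9]$, with mean zero. By (B1) it is $k$-balanced, and so is $\bar D$. Finally,
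\[
\one_{[-1,1]}+\nu=\Big(\one_{[-1,1]}-\frac{D+\bar D}{10}\Big)+\frac{\bar D}{10}+\Big(\frac D{10}-F\Big)+(F+\nu). \tag*{\qed}
\]

\subsection{Covering Almost All Points (Proof of Lemma \ref{lem:almost})}

We use a fractional form of the R\"odl nibble~\cite{Rodl,Kahn}. We need both an algorithm and a polynomial error term, so a proof is given in Appendix~\ref{app:nibble}. For nonnegative weights $f$ on the $k$-subsets of a set, let $|f|$ be the total weight. Let $f(u)$ and $f(uv)$ be the total weight of the sets that contain $u$, and that contain both $u$ and $v$.

\begin{lemma}\label{lem:nibble}
Let $f$ be defined on the $k$-subsets of an $N$-set, with $f(u)\le1$ and $f(uv)\le\alpha<1$ for all $u\ne v$. A randomized algorithm, running in time polynomial in $N$ and $1/\alpha$, finds disjoint sets in the support of $f$. Their expected number is at least $|f|-O_k(N\alpha^{1/(5k)})$.
\end{lemma}

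Put $\delta=n^{-1.1}$, $\alpha=n^{-0.8}$ and $w=n^{-1/(40k)}$. The algorithm solves a linear program to find the heaviest such $f$ that is supported on $k$-sets with sums in $[-\delta,0]$. It then applies Lemma~\ref{lem:nibble}. We will show that the optimal $f$ satisfies
\begin{equation}\label{eq:goal}
\E|f|\ge \E|P|/k-O(n^{1-\kappa'})
\end{equation}
for some $\kappa'>0$ depending only on $k$ and $\kappa$. The expected number of uncovered points is then $n^{1-\Omega(1)}$, and Markov's inequality proves the lemma.

\emph{The weights.} Let $\gamma$ be a measure witnessing that $h$ is $k$-balanced. Let $\xi_1,\dots,\xi_{k-1}$ be uniform on $[-w,w]$ and let $U$ be uniform on $[0,1]$, all independent. Put $\xi_k=-\sum_{i<k}\xi_i-\delta U$. The convolution of $\gamma$ with the law of $\xi$ has a density $g=O(w^{1-k}/\delta)$, supported on tuples with sums in $[-\delta,0]$.

Let $\hat h$ be the sum of the $k$ marginals of $g$. Since $h$ has bounded variation, $\|\hat h-h\|_1=O(w)$. Put $H=\max\{h',\hat h,w\}$ on a fixed bounded interval containing the supports of $h'$ and $\hat h$. Give each ordered tuple $u$ of points of $P$ from distinct blocks the weight
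\[
n\,g(u)\Big/\prod_{i=1}^k nH(u_i).
\]
Define $f$ by summing over the orderings of each set. Every weight is $O(n^{1-k}w^{-2k}/\delta)$.

\emph{Pairs.} With probability $1-n^{-\omega(1)}$, there are $O(n)$ points in total, $O(n^{0.1})$ in each block, and at most $\log^2n$ in each interval of length $\delta$. Two given points then lie in $O(n^{k-3}\log^2n)$ sets of positive weight. So
\[
f(uv)=O(n^{-0.9}w^{-2k}\log^2n)\le\alpha .
\]
The exceptional event contributes $o(1)$ to all expectations below.

\emph{Single points.} Fix a point $u$ and condition on its block. By independence of the blocks, $\E f(u)\le\hat h(u)/H(u)\le1$. Resampling another block changes $f(u)$ by $O(n^{0.1}\alpha)$. So the Efron--Stein inequality gives $\operatorname{Var}f(u)=O(n^{0.9}n^{-1.4})$, and therefore
\[
\E\sum_{u\in P}(f(u)-1)^+=O(n^{3/4}).
\]
We can lower the weights so that $f(u)\le1$ for all $u$, losing at most this amount in expectation.

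\emph{Total weight.} Before this reduction, $\E|f|$ equals $n\int g\prod_i(h'/H)(u_i)$, taken over tuples in distinct blocks. We have $\int g=\frac1k\int h$. The factors $h'/H$ reduce the integral by at most
\[
\int\hat h\,(1-h'/H)\le\int(H-h')=O(w+n^{-\kappa}).
\]
Since $k\ge3$, each coordinate of $\xi$ has conditional density $O(1/w)$ given any one other coordinate. So tuples with two points in a common block have $g$-mass $O(n^{-0.9}/w)$. These estimates prove \eqref{eq:goal}. \qed

\subsection{Covering the Last Points (Proof of Lemma \ref{lem:final})}

We use the theorem of Karmarkar and Karp~\cite{KK}: a polynomial-time algorithm packs any instance with $O(n)$ items into $\LP+O(\log^2n)$ bins.

Let $q=\lfloor M/\log^2n\rfloor$, and cut $[-1,1]$ into cells of length $1/q$. W.h.p.\ every cell contains $(1+o(1))M/q$ Poisson points. Set aside a set $R$ of $k\lceil\log^3n\rceil$ points, taken from distinct cells in $[-1,-1/2]$, and let $Y'=Y\setminus R$. Every cell still contains at least $K=\lfloor(1-\zeta/4)M/q\rfloor$ points, where $\zeta$ is the constant of Lemma~\ref{lem:stable}.

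Replace each point of $Y'$ by the uniform probability measure on the next cell to its right. Removing $R$ and making this replacement raise the total sum by $O(\log^3n)$, so the sum stays negative. With $s=1-1/q$, the resulting measure is $Kq\one_{[-s,s]}+\nu$. Here $\nu\ge0$ lives on $[-1,1+1/q]$, has mass at most $(\zeta/2+o(1))M$, and has a negative first moment. Move $\nu$ toward the point $1+1/q$ until its first moment is zero. By Lemma~\ref{lem:stable} and scaling, the total measure is now $k$-balanced.

Round each point of $Y'$ up to the right end $u$ of its cell, and turn it into an item of size $\frac1k+\frac{u}{2k(k+1)}$. No bin holds more than $k$ of these items, and $k$ of them fit exactly when their values $u$ have a nonpositive sum. In forming the balanced measure, each point was moved at least as far right as its rounded value. So that measure gives a fractional packing, and $\LP\le|Y'|/k$.

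The algorithm of~\cite{KK} therefore uses $|Y'|/k+O(\log^2n)$ bins. Only $O(\log^2n)$ of them have fewer than $k$ items. Keep the other bins as tuples. Combine each point of a deficient bin with $k-1$ points of $R$, which gives a sum of at most $1-(k-1)/2\le0$. The remaining points of $R$ are negative and their number is divisible by $k$, so we group them arbitrarily. \qed

\section{Conclusion}

For a wide range of uniform distributions, the configuration LP determines the optimum of bin packing with high probability, and an optimal packing can be found in polynomial time. The analysis fixes a dual solution, treats bins as blocks, and repairs their slack from reserves of random items.

We have not settled every interval. Our proof does not cover $a+b\ge1$, which includes $[0,1]$. It also omits the intervals with $b-a>1/3$ and $2a+b\ge1$, and those with $b-a=1/3$ and $b>1/2$. Whether the round-up property holds with high probability for sizes uniform on $[0,1]$ is the most natural remaining question.

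\appendix

\section{Proof of Claim \ref{cl:Z}}\label{app:threshold}

If $s_1+s_2=d$, take $Z=t_1=t_2$. Otherwise there is a point $(z,y)$ with $y>0$ at distance $s_1$ from $(c_1,0)$ and at distance $s_2$ from $(c_2,0)$. We need $Z$ to have mean $z$ and variance $y^2$.

Let $[L,U]$ be the interval allowed by the claim. Since $|s_1-s_2|<d$, we have $L<t_2<t_1<U$. The possible variances of a law on $[L,U]$ with mean $z$ fill the interval $[0,(z-L)(U-z)]$, and three atoms suffice to attain each of them. So it is enough to show that $y^2<(z-L)(U-z)$. The required pair of moments is then an interior one, and we can also place small atoms at $t_1$ and $t_2$.

If $L=a$, then $y^2=(z-a)(t_1-z)<(z-L)(U-z)$. The case $U=b$ is symmetric. Otherwise $U=c_1+\frac32s_1$ and $L=c_2-\frac32s_2$. By Cauchy--Schwarz, $(z-c_1)+\frac{\sqrt5}{2}y\le\frac32s_1$, so $U-z\ge\frac{\sqrt5}2y$. Likewise $z-L\ge\frac{\sqrt5}2y$. The product is at least $\frac54y^2$. \qed

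\section{Proof of Lemma \ref{lem:nibble}}\label{app:nibble}

We may assume that $\alpha$ is small. Put $\theta=\alpha^{1/(4k)}$, and run $T=\lceil\theta^{-1}\log(1/\theta)\rceil$ rounds. Each round starts with weights $f$ on the surviving points, with $f(u)\le1$ and $f(uv)\le\alpha'$.

In a round, independently mark each set $e$ with probability $1-\exp(-\theta f(e))$, and each point $u$ with probability $1-\exp(-\theta(1-f(u)))$. Output every marked set that meets no other marked set. The expected number of sets output is at least $(1-\exp(-\theta))(1-k\theta)|f|$.

A point \emph{survives} if neither it nor any set containing it is marked. This has probability exactly $\exp(-\theta)$. By inclusion--exclusion, all points of a set $e$ survive with probability between $\exp(-k\theta)$ and $\exp(-k\theta+k^2\theta\alpha')$. Put $\tilde f(e)=\exp((k-1)\theta)f(e)$ if all points of $e$ survive, and $\tilde f(e)=0$ otherwise. Then $\E|\tilde f|\ge\exp(-\theta)|f|$.

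Condition on the survival of $u$. Then $\E\tilde f(u)\le1+O(\alpha')$, and the remaining marks are independent. The mark of a set $e\not\ni u$ changes $\tilde f(u)$ by $O(\sum_{v\in e}f(uv))$. The mark of a point $v$ changes it by $O(f(uv))$. Since $\sum_{v\ne u}f(uv)\le k$ and $f(v)\le1$, the Efron--Stein inequality gives
\[
\operatorname{Var}\tilde f(u)=O\Big(\sum_{e\not\ni u}f(e)\Big(\sum_{v\in e}f(uv)\Big)^2+\sum_{v\ne u}f(uv)^2\Big)=O(\alpha').
\]
So we can lower $\tilde f$ until $\tilde f(u)\le1$ for all $u$, at an expected cost of $O(N\sqrt{\alpha'})$. These weights are passed to the next round.

The bound $\alpha'$ grows by a factor of at most $\exp(k\theta)$ per round, so it is always $O(\alpha^{3/4})$. In each round, the number of sets output so far plus the current total weight decreases in expectation by at most $O(N\theta^2+N\alpha^{3/8})$. After $T$ rounds, the expected number of survivors is at most $N\theta$, and this bounds the expected remaining weight. The total loss is $O(N\theta\log(1/\theta))=O(N\alpha^{1/(5k)})$. \qed

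\end{document}
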